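\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\kdm}{\textsf{$k$-DM}}
\newcommand{\stk}{\textsc{Stk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{One Stack Suffices for Semi-Streaming Weighted $k$-Disjoint Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferdous, Samineni, Pothen, Halappanavar and Krishnamoorthy proved that the maximum weight $k$-disjoint matching problem has a single-pass $\frac{1}{3+\eps}$-approximation in $O(nk\log^2 n)$ bits. They use $k$ stacks that pass edges to one another, and a linear program with two families of dual variables. We prove the theorem with one stack, one counter per vertex, greedy edge coloring, and one exchange of the order of summation. The guarantee for their own algorithm follows from the case $k=1$ of the argument.

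The same sum also gives a polynomial-time $\frac{1}{2+\eps}$-approximation for every $k$ within the same space bound. This removes the factor $1-\frac1{k+1}$ from their second result.
\end{abstract}

\section{Introduction}

In the \textsf{$k$-Disjoint Matching} (\kdm) problem we choose $k$ matchings of an edge-weighted graph, no two sharing an edge, so that their total weight is as large as possible. The problem is NP-hard once $k\ge2$ \cite{FOW}, and it models the configuration of $k$ optical switches in a data center \cite{HHST}.

Ferdous et al.\ \cite{FSPHK} gave the first semi-streaming algorithms for \kdm. Their main theorem states that a single-pass algorithm, which they call \stk, is $\frac{1}{3+2\eps}$-approximate. It uses $O(nk\log^2 n)$ bits and $O(km)$ time. \stk{} keeps a stack and a vector of vertex potentials for each color, and it moves edges between stacks after the stream ends. The proof constructs a feasible solution to a dual linear program, then bounds its vertex part and its edge part separately.

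\paragraph{Algorithmic Contributions}
We show that colors can be ignored until the stream is over. An edge that greedy coloring rejects has at least $k$ colored neighbors. It is therefore enough for each neighbor to pay for a $1/k$ share of that edge, whatever the colors are. This leads to an algorithm with one stack and constant time per arrival. Its ratio is $\frac{1}{3+\eps}$ or better, with the time and space bounds above (Theorem~\ref{thm:main} and Lemma~\ref{lem:space}). The proof evaluates a single sum on the output and on the optimum. It needs no linear program, no potentials indexed by color, no reinsertion of edges and no outside result. The case $k=1$ also yields the theorem for \stk{} itself, with the original constant (Theorem~\ref{thm:stk}).

Ferdous et al.\ give a second algorithm, with ratio $\frac{1}{2+\eps}(1-\frac1{k+1})$. In Section~\ref{sec:half} we improve this to $\frac{1}{2+\eps}$ (Theorem~\ref{thm:half}), using the same sum and a slower post-processing phase. That section is an extension, and the proof of the main theorem does not depend on it.

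\section{Preliminaries}

\paragraph{Notation}
The input is a simple graph $G=(V,E)$ with $n$ vertices, $m$ edges and positive weights $w$. Two distinct edges are \emph{neighbors} if they have an endpoint in common. We write $w(X)=\sum_{e\in X}w(e)$, and likewise for other functions on edges. The indicator of a statement $P$ is $\ind{P}$.

\paragraph{$k$-Matchings and $k$-Disjoint Matchings}
A \emph{$k$-matching} is an edge set with at most $k$ edges at each vertex. A \emph{$k$-disjoint matching} $\M=\{M_1,\dots,M_k\}$ consists of $k$ pairwise disjoint matchings. We identify $\M$ with their union, which is a $k$-matching, and call $c$ the \emph{color} of the edges in $M_c$. Since $n$ colors suffice for all of $E$, we assume $k\le n$.

\paragraph{Semi-Streaming Model}
The edges arrive once each, in adversarial order. As in \cite{FSPHK}, $\eps>0$ is a constant and the ratio $W$ of the largest weight to the smallest is polynomial in $n$. When counting bits, we take the weights to be $O(\log n)$-bit integers after a common scaling. The approximation ratios hold for all positive weights.

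For an edge $f$ and a set $X\subseteq E$, let $d^+_X(f)$ be the number of neighbors of $f$ in $X$ that arrive \emph{after} $f$. Let $d^-_X(f)$ be the number that arrive \emph{before} $f$.

\section{Related Work}

\paragraph{Matchings in the Semi-Streaming Model}
The method of stacking edges with positive reduced weight and then unwinding the stack greedily gives the $\frac1{2+\eps}$-approximation for weighted matching of Paz and Schwartzman \cite{PS}. Ghaffari and Wajc \cite{GW} simplified its analysis. For $k=1$, our count is essentially the one in these papers. Assadi, Jiang and Xiang \cite{AJX} recently proved that no single-pass semi-streaming algorithm achieves a constant ratio above $\frac12$, even for unweighted bipartite matching.

\paragraph{Local Ratio Algorithms for $b$-Matching}
Dividing the weight reduction by the vertex capacity is not our idea. Harvey, Liaw and Liu \cite{HLL} use it to approximate $b$-matching within the factor $3-2/\max\{2,b\}$, which reappears in Theorem~\ref{thm:main}. Levin and Wajc \cite{LW} use it in streams. Our streaming phase is theirs up to rounding, and they also count each rejected edge once for every later edge that blocks it. Their $\frac1{3+\eps}$ ratio for weighted $b$-matching, obtained by optimizing over the stack, was improved to $\frac1{2+\eps}$ by Huang and Sellier \cite{HS}.

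\paragraph{Edge Colorings}
The algorithms just mentioned return $k$-matchings, which may need $k+1$ colors. The second algorithm of \cite{FSPHK}, following Feige, Ofek and Wieder \cite{FOW}, colors such a set by Vizing's theorem and drops the lightest class. Greedy coloring from a fixed palette was studied in the unweighted online setting by Favrholdt and Nielsen \cite{FN}. Our observation is that greedy coloring can replace the capacity test during unwinding, with no loss in the count of \cite{HLL,LW}.

\section{A One-Stack Approach}\label{sec:one}

Each arriving edge $e$ faces a \emph{price} $p(e)$. What remains of its weight, slightly rounded down, is its \emph{gain} $g(e)$. The price is the total gain of the earlier neighbors of $e$, divided by a parameter $K$. Edges with positive gain go on a stack, and at the end we color them greedily from the top down. Algorithm~\ref{alg:one} gives the details, with $K=k$. Both of our algorithms use
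\[
q=\lceil 1+4/\eps\rceil \qquad\text{and}\qquad \delta=1/q .
\]

\begin{algorithm}[ht]
\caption{Semi-Streaming \kdm{} with One Stack}\label{alg:one}
\begin{algorithmic}[1]
\State $K\gets k$;\quad $\phi(v)\gets0$ for all $v\in V$
\For{each arriving edge $e=uv$} \Comment{Streaming phase}
  \State $p(e)\gets(\phi(u)+\phi(v))/K$
  \State $g(e)\gets\max\{0,\,w(e)-p(e)\}$, rounded down to a multiple of $\delta w(e)$
  \If{$g(e)>0$} push $e$, and add $g(e)$ to $\phi(u)$ and to $\phi(v)$
  \EndIf
\EndFor
\While{the stack is not empty} \Comment{Post-processing}
  \State pop an edge, and give it the first color in $\{1,\dots,k\}$ that no neighbor has, if there is one
\EndWhile
\State \Return the color classes $\M=\{M_1,\dots,M_k\}$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of the Algorithm}

Let $S$ be the set of edges that are pushed. The gains vanish outside $S$, and by construction
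\begin{align}
(1-\delta)\,w(e)&\le g(e)+p(e) &&\text{for all } e\in E, \label{eq:all}\\
\delta\,w(e)\le g(e)&\le w(e)-p(e) &&\text{for all } e\in S. \label{eq:kept}
\end{align}
The bounds below on the weight and on $|S|$ hold for any rule for the gains that has these properties, with any $\delta\in(0,1)$.

\subsubsection{Approximation Ratio}

\begin{lemma}\label{lem:sum}
For every $X\subseteq E$,
\[
g(X)+p(X)=\sum_{f\in S}g(f)\Bigl(\ind{f\in X}+\frac{d^+_X(f)}{K}\Bigr).
\]
\end{lemma}
\begin{proof}
The price $p(e)$ is the sum of $g(f)/K$ over the earlier neighbors $f$ of $e$. So $g(f)/K$ occurs in $p(X)$ once for each later neighbor of $f$ in $X$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\rho=\max\{2,\,3-2/k\}$. The output $\M$ of Algorithm~\ref{alg:one} satisfies $(1-\delta)\,w(O)\le\rho\,w(\M)$ for every $k$-matching $O$. In particular, $\M$ is a $\frac1{3+\eps}$-approximate solution to \kdm.
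\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:sum} to $\M$. An edge $f\in S$ stays uncolored only if all $k$ colors appear on its neighbors when it is popped. Those neighbors were popped before $f$, so they arrived after $f$, and $d^+_{\M}(f)\ge k$. Thus the coefficient of every $g(f)$ is at least $1$, and \eqref{eq:kept} gives
\[
w(\M)\ge g(\M)+p(\M)\ge g(S).
\]
Now apply it to $O$. An edge $f$ has at most $2k$ neighbors in $O$, and at most $2k-2$ if $f\in O$. Thus every coefficient is at most $\rho$, and \eqref{eq:all} gives
\[
(1-\delta)\,w(O)\le g(O)+p(O)\le\rho\,g(S).
\]
The two displays prove the inequality. For $\delta=1/q$ we have $\rho/(1-\delta)\le3+3/(q-1)\le3+\eps$.
\end{proof}

\subsubsection{Time and Space Complexity}

\begin{lemma}\label{lem:space}
Each vertex lies on at most $(1+2K/\delta)(1+\log_2W)$ edges of $S$.
\end{lemma}
\begin{proof}
Suppose that $d\ge1$ edges of $S$ at a vertex have weights in $[t,2t)$. By \eqref{eq:kept} each has gain at least $\delta t$, so the last of them, $e$, satisfies $(d-1)\delta t/K\le p(e)\le w(e)<2t$. Hence $d<1+2K/\delta$. At most $1+\log_2W$ such intervals cover all the weights.
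\end{proof}

The stack of Algorithm~\ref{alg:one} therefore holds $O(nk\log n)$ edges. Each $q\phi(v)$ is an integer no larger than $qn$ times the largest weight, so it fits in $O(\log n)$ bits. A table of $nk$ bits records the colors used at each vertex. The total is $O(nk\log^2n)$ bits. After initialization, an arrival takes $O(1)$ time and a pop takes $O(k)$ time, for a total of $O(m+k|S|)=O(km)$.

\subsection{The Algorithm of Ferdous et al.}

We recall \stk, which is Algorithm~1 of \cite{FSPHK}. Each color $c$ has its own stack and its own counters $\phi(c,\cdot)$, initially zero. When an edge $e=uv$ is offered to $c$, its price is $p(e)=\phi(c,u)+\phi(c,v)$. If $w(e)\ge(1+\eps)p(e)$, then $c$ accepts: it pushes $e$ and adds $g(e)=w(e)-p(e)$ to both counters.

An arriving edge is offered to the colors $1,\dots,k$ in turn until one accepts it. After the stream, the stacks are emptied in the order $c=1,\dots,k$. An edge popped from stack $c$ joins $M_c$ if it has no neighbor there. Otherwise it is offered to $c+1,\dots,k$ in turn until one accepts it. An edge that runs out of colors is discarded.

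\begin{theorem}[Ferdous et al.\ \cite{FSPHK}]\label{thm:stk}
\stk{} returns a $\frac1{3+2\eps}$-approximate solution to \kdm, using $O(nk\log^2n)$ bits and $O(km)$ time.
\end{theorem}
\begin{proof}
An edge visits the colors in order, skips none, and stops early only by joining a matching. All offers to $c$ are made before stack $c$ is emptied. So color $c$ runs Algorithm~\ref{alg:one} with $k=1$, under its own gain rule, on some ordering of $E\setminus(M_1\cup\dots\cup M_{c-1})$. That rule satisfies \eqref{eq:all} and \eqref{eq:kept} with $\delta=\eps/(1+\eps)$, since it accepts exactly when $p(e)\le(1-\delta)w(e)$.

Let $O=\{O_1,\dots,O_k\}$ be an optimal solution. Theorem~\ref{thm:main} gives $w(O_c\setminus\M)\le(2+2\eps)\,w(M_c)$ for each $c$. Summing over $c$ and adding $w(O\cap\M)\le w(\M)$, we get $w(O)\le(3+2\eps)\,w(\M)$.

By Lemma~\ref{lem:space} with $K=1$, each color stores $O(n\log n)$ edges, and its counters are $O(\log n)$-bit integers. Each edge costs $O(1)$ time per color.
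\end{proof}

\begin{remark}
The usual greedy covering argument \cite{HP} improves the constant. Put $\alpha=2+2\eps$. For a fixed $c$, apply Theorem~\ref{thm:main} to each of the $k$ matchings $O_j\setminus(M_1\cup\dots\cup M_{c-1})$ and sum. This gives $\alpha k\,w(M_c)\ge w(O)-\sum_{i<c}w(M_i)$. Each color thus closes at least a $\frac1{\alpha k}$ fraction of the remaining gap, so the ratio of \stk{} is at least $1-\exp(-1/\alpha)$. This exceeds $0.39$ for small $\eps$.
\end{remark}

\section{Reaching One Half with a $k$-Matching}\label{sec:half}

In Theorem~\ref{thm:main}, a coefficient exceeds $2$ only when $f$ itself belongs to the optimum. To avoid this loss, we color a well-chosen $k$-matching of $S$ first and unwind the stack around it. We need one classical offline result.

\begin{fact}[Tutte \cite{Tutte}, Edmonds \cite{Edmonds}; see also Gabow \cite{Gabow}]\label{fact}
In a graph with $n$ vertices, $s$ edges and $O(\log n)$-bit integer weights, a maximum weight $k$-matching can be found in polynomial time using $O(nk+s)$ words of $O(\log n)$ bits.
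\end{fact}

For the space bound, recall that the standard reduction to matching makes $k$ copies of each vertex and adds two vertices per edge. The edges of the new graph can be generated on demand. The blossom algorithm then stores only a matching, a search forest, the blossoms and the dual values, all of size linear in the number of vertices.

Run the streaming phase of Algorithm~\ref{alg:one} with $K=2kq$, so that $2k/K=\delta$, and store each gain with its edge. For $X\subseteq E$ define
\[
\Gamma(X)=\sum_{f\in S}g(f)\,\gamma_X(f),\qquad\text{where}\quad
\gamma_X(f)=\ind{f\in X}+\frac{2k-d^-_X(f)}{K}.
\]
A $k$-matching $O$ has $d^+_O(f)\le2k-d^-_O(f)$ for every $f$. Hence \eqref{eq:all} and Lemma~\ref{lem:sum} give
\begin{equation}\label{eq:gamma}
(1-\delta)\,w(O)\le\Gamma(O).
\end{equation}
Moreover, $\Gamma(X)=\delta\,g(S)+w'(X)$, where $w'(e)$ is $g(e)$ minus $1/K$ times the total gain of the later neighbors of $e$. Since $w'\le0$ outside $S$, a $k$-matching in $S$ of maximum $w'$-weight maximizes $\Gamma$ over all $k$-matchings of $G$. The post-processing has three steps.

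\begin{enumerate}
\item Find a $k$-matching $B\subseteq S$ that maximizes $w'(B)$. Color it greedily with $2k$ colors, which is possible because each of its edges has at most $2k-2$ neighbors in $B$.
\item Split each color into $q$ \emph{shades}, and let each edge of $B$ hold all the shades of its color. Unwind the stack, giving each edge outside $B$ one shade that no neighbor holds, if there is one. Let $U$ be the set of edges outside $B$ that receive a shade.
\item For each color, choose the shade whose holders weigh the most. Return as $\M$ the $k$ heaviest of these $2k$ sets of holders.
\end{enumerate}

\begin{theorem}\label{thm:half}
This algorithm returns a $k$-disjoint matching $\M$ such that $w(O)\le(2+\eps)\,w(\M)$ for every $k$-matching $O$. It uses one pass, polynomial time and $O(nk\log^2n)$ bits.
\end{theorem}
\begin{proof}
The holders of a shade form a matching, and no edge holds shades of two colors. So $\M$ is a $k$-disjoint matching. The heaviest shade of a color weighs at least the average of its $q$ shades, and we keep the heavier half of the colors. Together with \eqref{eq:kept} and Lemma~\ref{lem:sum}, this gives
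\[
2w(\M)\ge w(B)+\delta\,w(U)\ge\sum_{f\in S}g(f)\,a(f),
\]
where
\[
a(f)=\ind{f\in B}+\delta\,\ind{f\in U}+\frac{d^+_B(f)+\delta\,d^+_U(f)}{K}.
\]
We claim that $\gamma_B(f)\le(1+\delta)\,a(f)$ for all $f\in S$. If $f\in B$, then $\gamma_B(f)\le1+\delta$ and $a(f)\ge1$. If $f\in U$, then $\gamma_B(f)\le\delta\le a(f)$. Otherwise the neighbors of $f$ held all $2kq$ shades when $f$ was popped. Those in $B$ held $q$ shades each. The other holders were in $U$, arrived after $f$, and held one shade each. Hence
\[
q\bigl(d^-_B(f)+d^+_B(f)\bigr)+d^+_U(f)\ge2kq,
\]
which rearranges to $\gamma_B(f)\le a(f)$. By the claim, the choice of $B$, and \eqref{eq:gamma},
\[
2(1+\delta)\,w(\M)\ge\Gamma(B)\ge\Gamma(O)\ge(1-\delta)\,w(O).
\]
The ratio follows because $2(1+\delta)/(1-\delta)=2+4/(q-1)\le2+\eps$.

Since $q$ is a constant, Lemma~\ref{lem:space} gives $|S|=O(nk\log n)$. The values $qKw'(e)$ are $O(\log n)$-bit integers computable from the stack, so Fact~\ref{fact} applies to Step~1. The other steps need only the shades of the stored edges and a table of $nK$ bits.
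\end{proof}

\section{Conclusions and Future Work}

The $\frac1{3+\eps}$ guarantee for semi-streaming \kdm{} follows from one fact about greedy coloring: a rejected edge has $k$ colored neighbors. With more work after the stream, the same count gives $\frac1{2+\eps}$ for all $k$. By \cite{AJX}, the constant $\frac12$ cannot be improved for $k=1$.

Theorem~\ref{thm:half} relies on an exact $k$-matching computation, and we do not know whether its ratio can be reached in $O(km)$ time. It also remains to compare these algorithms experimentally with those of \cite{FSPHK}.

\end{document}
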